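\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cont}{\mathscr{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Homotopy invariance of \texorpdfstring{\(K_{-1}\)}{K-1}
  via finite matrices}
\author{Claude}
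\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki proved that \(K_{-1}\) of Banach rings
  is invariant under continuous homotopy,
  settling Rosenberg's conjecture in that degree.
  He derived this from an injectivity theorem for completed filtered colimits.
  We give a short elementary proof of both theorems in full generality.
  It uses Karoubi's description of~\(K_{-1}\)
  and a single power series, evaluated at a finite matrix.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let \(K_{*}\) denote algebraic \(K\)-theory,
and let \(\Cont(X;A)\) be the ring of continuous maps
from a compact space~\(X\) to a Banach ring~\(A\).
Rosenberg~\cite[Conjecture~2.2]{Rosenberg} predicted that
the negative \(K\)-groups of a C*-algebra~\(A\)
agree with those of \(\Cont([0,1];A)\).
Over the complex numbers, the commutative case
is due to Corti\~nas--Thom~\cite{CortinasThom},
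and the stable case is a consequence of the work of
Suslin--Wodzicki~\cite{SuslinWodzicki}.
In degree~\(-1\), Aoki~\cite{Aoki} showed
that no C*-structure is needed:

\begin{Theorem}[Aoki]\label{hinv}
  For every Banach ring~\(A\),
  the inclusion of constant functions induces an isomorphism
  \[
    K_{-1}(A)\simeq K_{-1}(\Cont([0,1];A)).
  \]
\end{Theorem}

He obtained it from the following:

\begin{Theorem}[Aoki]\label{main}
  If \(A\) is the completed colimit
  of a filtered diagram of Banach rings~\((A_{i})_{i}\),
  then \(\varinjlim_{i}K_{-1}(A_{i})\to K_{-1}(A)\) is injective.
\end{Theorem}

The purpose of this note is to give simpler proofs of these two theorems.
The only earlier proof we know is that of~\cite{Aoki}.
It deloops~\(A\) through the Banach ring of operators on~\(\ell^{1}(A)\),
and combines an \(\infty\)-categorical localization sequence for corner rings,
the continuity of~\(K_{0}\) under completed colimits,
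and a comparison of quotients by nonclosed ideals.
A Mayer--Vietoris and bisection argument then gives Theorem~\ref{hinv}.
We need none of these steps.

Our observation is that the delooping does not have to carry a norm.
A class in \(K_{-1}(A)\) is represented by an infinite matrix~\(p\)
whose defect \(p^{2}-p\) is a \emph{finite} matrix.
The usual formula that corrects~\(p\) to an idempotent
involves a power series in the defect alone,
so it makes sense however unbounded \(p\)~is.
It follows that a class vanishes exactly when
it has a representative whose defect has norm less than~\(1/4\).
This is an open condition on finitely many elements of~\(A\),
so it can be checked at some stage of the colimit.

\begin{remark}\label{credit}
  The model for our argument is Drinfeld's proof that
  \(K_{-1}\) of a commutative ring vanishes
  Nisnevich-locally~\cite[Section~3.4]{Drinfeld},
  which also inspired~\cite{Aoki}.
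  Drinfeld corrects an almost idempotent operator
  by a finite-rank one using Hensel's lemma,
  and Proposition~\ref{lift} is a matrix counterpart of
  his vanishing criterion~\cite[Theorem~3.6(i)]{Drinfeld}.
  The formula in Proposition~\ref{small} is the classical one
  for lifting idempotents;
  a series of this kind is applied to elements of a Banach ring
  in~\cite[Section~3]{Aoki}.
  The idea of applying Theorem~\ref{main} to shrinking intervals
  is taken from~\cite{Aoki}.
\end{remark}

\begin{remark}\label{lower}
  The argument cannot be iterated,
  since the ring that deloops~\(A\) has no norm.
  In fact, for general Banach algebras,
  both Theorem~\ref{main} and Theorem~\ref{hinv} fail in lower degrees;
  see~\cite[Section~7]{Aoki} and
  the revised version of~\cite[Section~7]{AokiSolid}, respectively.
  We do not revisit these counterexamples.
\end{remark}

\subsection*{Organization}

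Section~\ref{s:rec} fixes notation and states
the one result that we quote, a textbook fact about arbitrary rings.
Section~\ref{s:idem} establishes the vanishing criterion.
Theorems~\ref{main} and~\ref{hinv} are proved in Section~\ref{s:proof}.

\section{Recollection: Banach rings and suspension rings}\label{s:rec}

Rings are associative and unital, and modules are right modules.
Our conventions on norms agree with those of~\cite{Aoki}.

\begin{definition}\label{banach}
  A \emph{Banach ring} is a ring~\(A\) that is complete
  for a function \(\norm{-}\colon A\to[0,\infty)\)
  vanishing only at~\(0\) and satisfying
  \[
    \norm{-a}=\norm{a},\qquad
    \norm{a+b}\leq\norm{a}+\norm{b},\qquad
    \norm{ab}\leq\norm{a}\norm{b},\qquad
    \norm{1}\leq1.
  \]
  Morphisms are ring maps that do not increase norms.
\end{definition}

Filtered diagrams may be taken to be indexed by directed sets.
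The \emph{completed colimit}~\(A\) of \((A_{i})_{i}\)
is the separated completion of the algebraic colimit.
Writing \(a_{j}\) and~\(a_{A}\) for the images of \(a\in A_{i}\)
in~\(A_{j}\) and~\(A\), we can characterize it by two properties:
\begin{enumerate}
  \item[(C1)]
    The images of the~\(A_{i}\) have dense union in~\(A\).
  \item[(C2)]
    For \(a\in A_{i}\),
    the norms \(\norm{a_{j}}\) for \(j\geq i\) decrease to~\(\norm{a_{A}}\).
\end{enumerate}

\begin{example}\label{germ}
  Let \(B\) be a Banach ring and \(t\in[0,1]\).
  Let \(J\) run over the closed intervals
  that are neighborhoods of~\(t\) in~\([0,1]\),
  and give \(\Cont(J;B)\) the supremum norm.
  Evaluation at~\(t\) exhibits~\(B\)
  as the completed colimit of these rings:
  Constant functions give~(C1), and continuity at~\(t\) gives~(C2).
\end{example}

\begin{definition}\label{cone}
  For a ring~\(R\), the \emph{cone} \(\Gamma R\) is the ring
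  of matrices \((a_{kl})_{k,l\geq1}\) over~\(R\)
  with finitely many nonzero entries in each row and in each column.
  The \emph{finite} matrices form a two-sided ideal
  \(\Mat_{\infty}(R)=\bigcup_{n}\Mat_{n}(R)\),
  where \(\Mat_{n}(R)\) sits in the upper left corner.
  The \emph{suspension} is \(\Sigma R=\Gamma R/\Mat_{\infty}(R)\).
\end{definition}

Separating odd rows from even rows
gives an isomorphism of modules \(\Gamma R\simeq(\Gamma R)^{2}\).
Hence we have isomorphisms of \(\Sigma R\)-modules
\begin{equation}\label{e:free}
  \Sigma R\simeq(\Sigma R)^{k}\qquad(k\geq1).
\end{equation}

\begin{theorem}[Karoubi, Wagoner]\label{karoubi}
  For every ring~\(R\), we have \(K_{0}(\Gamma R)=0\),
  and there is an isomorphism
  \(K_{-1}(R)\simeq K_{0}(\Sigma R)\) natural in~\(R\).
\end{theorem}

The first assertion is an Eilenberg swindle,
and the second often serves as the definition of~\(K_{-1}\).
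See~\cite{Karoubi,Wagoner} for the origins
and~\cite[Section~III.4]{Weibel} for the comparison with Bass's definition.

\section{Almost idempotents}\label{s:idem}

We call \(p\in\Gamma R\) an \emph{almost idempotent}
if \(p^{2}-p\) is finite.
Its image \(e\in\Sigma R\) is then an idempotent,
and we write \([p]\in K_{-1}(R)\) for the class of~\(e\Sigma R\).
Adding a finite matrix to~\(p\) does not change~\([p]\).
If \(p\) is an idempotent, then \([p]\) comes from \(K_{0}(\Gamma R)\)
and so is zero.

For a Banach ring~\(A\) and \(x\in\Mat_{\infty}(A)\),
we put \(\norm{x}=\sum_{k,l}\norm{x_{kl}}\).
This norm is submultiplicative, and each \(\Mat_{n}(A)\) is complete for it.
No norm is put on~\(\Gamma A\).

The vanishing criterion has an algebraic half and an analytic half:

\begin{proposition}\label{lift}
  Let \(R\to S\) be a ring map,
  and let \(\alpha\in K_{-1}(R)\) map to zero in \(K_{-1}(S)\).
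  Then \(\alpha=[p]\) for an almost idempotent \(p\in\Gamma R\)
  whose image \(p_{S}\in\Gamma S\)
  differs from an idempotent by a finite matrix.
\end{proposition}

\begin{proposition}\label{small}
  Let \(p\) be an almost idempotent over a Banach ring~\(A\).
  If \(\norm{p^{2}-p}<1/4\), then \([p]=0\).
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{lift}]
  By~\eqref{e:free}, free \(\Sigma R\)-modules have class zero,
  so \(\alpha\) is the class of a finitely generated projective module~\(P\).
  Its base change~\(P_{S}\) to~\(\Sigma S\) has class zero,
  so \(P_{S}\oplus(\Sigma S)^{k}\simeq(\Sigma S)^{k}\) for some \(k\geq1\).
  Replacing~\(P\) by \(P\oplus(\Sigma R)^{k}\) and using~\eqref{e:free},
  we may assume that \(P_{S}\simeq\Sigma S\).
  Again by~\eqref{e:free},
  we have \(P\simeq e\Sigma R\) for an idempotent \(e\in\Sigma R\).
  Let \(p\in\Gamma R\) be any lift of~\(e\), so that \(\alpha=[p]\).

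  The isomorphism \(\Sigma S\simeq e_{S}\Sigma S\) and its inverse
  are left multiplications by elements of~\(\Sigma S\).
  Lifting them, we get \(u,v\in\Gamma S\) with
  \[
    uv\equiv p_{S},\qquad vu\equiv1\pmod{\Mat_{\infty}(S)}.
  \]
  Choose~\(n\) with \(1-vu\in\Mat_{n}(S)\),
  and let \(d\) be the diagonal matrix
  with \(n\)~zeros followed by ones.
  Then \(dvu=d\), and therefore \((udv)^{2}=u(dvu)dv=udv\).
  As \(d\equiv1\), this idempotent is congruent to~\(p_{S}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
  The power series
  \[
    f(T)=\frac{1-(1+4T)^{-1/2}}{2}
    =\sum_{k\geq1}(-1)^{k-1}\binom{2k-1}{k}T^{k}
  \]
  has no constant term,
  and its \(k\)th coefficient is an integer of absolute value at most~\(4^{k}\).
  From \((1-2f)^{2}=(1+4T)^{-1}\) we get
  the identity \((1+4T)(f-f^{2})=T\) in \(\ZZ[[T]]\).

  Put \(x=p^{2}-p\) and choose~\(n\) with \(x\in\Mat_{n}(A)\).
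  Since \(\norm{x}<1/4\),
  the series \(y=f(x)\) converges absolutely in \(\Mat_{n}(A)\),
  and \((1+4x)(y-y^{2})=x\).
  The matrix~\(p\) commutes with the partial sums.
  It therefore commutes with~\(y\),
  because each entry of \(pw-wp\)
  depends continuously on \(w\in\Mat_{n}(A)\).
  Now set \(q=p+(1-2p)y\).
  Using \((1-2p)^{2}=1+4x\), we compute
  \[
    q^{2}-q
    =x-(1-2p)^{2}y+(1-2p)^{2}y^{2}
    =x-(1+4x)(y-y^{2})
    =0.
  \]
  Since \(y\) is finite, so is \(q-p\).
  Hence \([p]=[q]=0\).
\end{proof}

\section{Injectivity and homotopy invariance}\label{s:proof}

We first combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}]
  Suppose that \(\alpha\in K_{-1}(A_{i})\) maps to zero in \(K_{-1}(A)\).
  By Proposition~\ref{lift}, we can write \(\alpha=[p]\)
  in such a way that \(p_{A}+z\) is an idempotent
  for some~\(n\) and some \(z\in\Mat_{n}(A)\).
  For \(w\in\Mat_{n}(A)\), the defect of \(p_{A}+w\) is
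  \[
    \delta(w)=(p_{A}^{2}-p_{A})+p_{A}w+wp_{A}+w^{2}-w.
  \]
  The first \(n\) rows and columns of~\(p_{A}\)
  contain only finitely many nonzero entries.
  So \(\delta\) is a continuous map
  \(\Mat_{n}(A)\to\Mat_{N}(A)\) for some~\(N\),
  and \(\delta(z)=0\).

  By~(C1), there are \(j\geq i\) and \(w\in\Mat_{n}(A_{j})\)
  with \(\norm{\delta(w_{A})}<1/4\).
  The defect of the almost idempotent \(p_{j}+w\)
  is a finite matrix over~\(A_{j}\) with image \(\delta(w_{A})\).
  By~(C2), its norm is less than~\(1/4\) once \(j\) is increased enough.
  Proposition~\ref{small} now gives \([p_{j}]=[p_{j}+w]=0\),
  i.e., \(\alpha\) maps to zero in \(K_{-1}(A_{j})\).
\end{proof}

Homotopy invariance then comes from the connectedness of the interval.

\begin{proof}[Proof of Theorem~\ref{hinv}]
  Let \(B\) be any Banach ring and \(\beta\in K_{-1}(\Cont([0,1];B))\).
  We claim that \(\beta(t)=(\ev_{t})_{*}\beta\in K_{-1}(B)\)
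  is independent of~\(t\).
  It is enough to show that it is constant near a given point~\(t\).
  After subtracting from~\(\beta\) the image of~\(\beta(t)\)
  under the inclusion of constants, we have \(\beta(t)=0\).
  By Theorem~\ref{main} and Example~\ref{germ},
  \(\beta\) restricts to zero in \(K_{-1}(\Cont(J;B))\)
  for some neighborhood~\(J\) of~\(t\).
  Thus \(\beta(s)=0\) for all \(s\in J\), which proves the claim.

  Now take \(B=\Cont([0,1];A)\).
  Let \(c\colon A\to B\) be the inclusion of constants
  and \(r\colon B\to A\) the evaluation at~\(0\), so that \(rc=\id\).
  By uniform continuity, the formula \(h(g)(t)(s)=g(st)\)
  defines a ring map \(h\colon B\to\Cont([0,1];B)\).
  We have \(\ev_{0}h=cr\) and \(\ev_{1}h=\id\),
  so the claim gives \(c_{*}r_{*}=\id\) on \(K_{-1}(B)\).
  Hence \(c_{*}\) is an isomorphism.
\end{proof}

\begin{remark}\label{nonunital}
  Both theorems extend to nonunital Banach rings~\(I\).
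  Indeed, give the unitalization \(I^{+}=\ZZ\oplus I\)
  the norm \(\lvert m\rvert+\norm{a}\).
  Then \(K_{-1}(I)=K_{-1}(I^{+})\) because \(K_{-1}(\ZZ)=0\),
  unitalization commutes with completed filtered colimits,
  and \(\Cont([0,1];I^{+})=\Cont([0,1];I)^{+}\) as rings.
\end{remark}

\end{document}
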